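\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cost}{cost}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact gauges for restrictions of H\"older functions]{Restrictions of H\"older continuous functions:\\ exact gauges and an integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
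Angel, Balka, M\'ath\'e and Peres showed that $\max\{1/2,\alpha\}$ is the largest Hausdorff dimension that can be guaranteed for a set on which an $\alpha$-H\"older function has bounded variation. We sharpen this from dimensions to Hausdorff measures. At the critical exponent $\alpha=1/2$ an iterated logarithm appears, and the answer is an integral test. In particular, the gauge $\sqrt t\,(\log\log(1/t))^{-\theta}$ can be guaranteed if and only if $\theta<1/2$. For every other $\alpha$ the exact gauge is $t^{\max\{1/2,\alpha\}}$.

We also solve the corresponding problem for covering numbers, up to constant factors. There the correction at $\alpha=1/2$ is $\sqrt{\log(1/\delta)}$.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\alpha<1$ we write $C^\alpha$ for the class of real $\alpha$-H\"older functions on $[0,1]$. The total variation of $f|_A$ is denoted by $\Var(f,A)$. Put
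\[V(\alpha)=\inf_{f\in C^\alpha}\sup\{\dim_{\iH}A:\Var(f,A)<\infty\}.\]
Answering a question of Kahane and Katznelson \cite{KK}, Angel, Balka, M\'ath\'e and Peres \cite{ABMP} computed this number.

\begin{theorem*}[Angel--Balka--M\'ath\'e--Peres]
$V(\alpha)=\max\{1/2,\alpha\}$.
\end{theorem*}

Call a gauge function $h$ \emph{$\alpha$-admissible} if for every $f\in C^\alpha$ there is a compact set $A\subset[0,1]$ with $\Var(f,A)<\infty$ and $\iH^h(A)>0$. The theorem locates the threshold among the powers of $t$. The finer problem is the following.

\begin{question*}
Which gauge functions are $\alpha$-admissible?
\end{question*}

Our main result concerns the exponent $1/2$, where the two regimes meet. The gauge $\sqrt t$ is then admissible by a simple argument with record times, so the issue is how far below $\sqrt t$ one can go.

\begin{theorem}\label{t:crit}
Let $h$ be a gauge function with $h(t)=o(\sqrt t)$ as $t\to0$, and let $\psi(t)=\max_{t\le s\le1}\sqrt s/h(s)$. Then $h$ is $1/2$-admissible if and only if
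\begin{equation}\label{e:test}
\int_0^{1/10}\frac{\psi(t)\,dt}{t\,\log(1/t)\,(\log\log(1/t))^{3/2}}<\infty.
\end{equation}
\end{theorem}

\begin{corollary}
A gauge that equals $\sqrt t\,(\log\log(1/t))^{-\theta}$ near $0$ is $1/2$-admissible if and only if $\theta<1/2$. In particular, every $f\in C^{1/2}$ has bounded variation on a compact set of non-$\sigma$-finite $\iH^{1/2}$ measure.
\end{corollary}

No correction, however small, occurs at any other exponent.

\begin{theorem}\label{t:noncrit}
Let $\alpha\ne1/2$. A gauge function $h$ is $\alpha$-admissible if and only if
\[\liminf_{t\to0}h(t)/t^{\max\{1/2,\alpha\}}>0.\]
\end{theorem}

The next section gives the counterpart of these theorems for covering numbers.

\section{Related work and further statements}

Kahane and Katznelson \cite{KK} and M\'ath\'e \cite{M} found, for every continuous function, a restriction of bounded variation to a set of dimension $1/2$. By a theorem of Elekes \cite{E}, the generic continuous function allows no larger dimension. Balka and Peres \cite{BP} proved the same upper bound for Brownian motion, and Buczolich \cite{B} studied monotone and convex restrictions in H\"older classes.

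The upper bound in \cite{ABMP} is quantitative. Let $N_\delta(A)$ be the least number of intervals of length $\delta$ needed to cover $A$. For the self-affine function $f\in C^{1/2}$ constructed there, every set with $\Var(f,A)<\infty$ satisfies
\[N_\delta(A)\le\delta^{-1/2}\exp\Big(O\big(\sqrt{\log(1/\delta)\log\log(1/\delta)}\big)\Big).\]
We find the exact order of the extremal problem at a given scale. Let $C_1^\alpha$ consist of the functions in $C^\alpha$ with H\"older constant at most $1$.

\begin{theorem}\label{t:cover}
For $0<\delta\le1/2$, with constants depending only on $\alpha$,
\[\min_{f\in C^\alpha_1}\max\{N_\delta(A):\Var(f,A)\le1\}\asymp
\begin{cases}\delta^{-1/2}&\text{if }\alpha<1/2,\\
\delta^{-1/2}\sqrt{\log(1/\delta)}&\text{if }\alpha=1/2,\\
\delta^{-\alpha}&\text{if }\alpha>1/2.\end{cases}\]
\end{theorem}

The Hausdorff and Minkowski versions of the problem have the same exponent by \cite{ABMP}. Theorems~\ref{t:crit} and \ref{t:cover} show that they have different corrections.

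The iterated logarithm can be explained informally as follows. A curve can increase the local time that $f$ spends on it by changing level, and the gain per unit of variation is the slope of the local time in the space variable. For every $1/2$-H\"older function, slopes of order $m$ occur within $m$ dyadic scales. They can, however, be confined to an exponentially small proportion of the graph. Thus in $n$ scales the useful slopes have order $\log n$.

In Section~\ref{s:cost} we set up an induction on scales. In Section~\ref{s:suff} we use it to show that \eqref{e:test} is sufficient. One ingredient, Lemma~\ref{l:cross}, is a deterministic version of the recursion by which Angel, Balka and Peres \cite[Section~3]{ABP} found increasing subsequences of length $c\sqrt n\log n$ in a simple random walk.

In Section~\ref{s:walks} we construct functions whose local times rarely have large slopes. The two elementary operations there are variants of the sawtooth and self-affine constructions in \cite{KK,ABMP}. The third rests on the standard refinement identity for linear splines, with the pieces ordered so as to reduce the slope. Theorems~\ref{t:crit} and \ref{t:noncrit} are completed in Section~\ref{s:nec}, and Theorem~\ref{t:cover} is proved in Section~\ref{s:cover}.

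Two matters are left open. If $\liminf h(t)/\sqrt t=0<\limsup h(t)/\sqrt t$, we prove only that \eqref{e:test} is sufficient for $1/2$-admissibility. We also do not treat the $\beta$-variation with $\beta\ne1$, whose exponents were found in \cite{ABMP}.

\section{Preliminaries}

A \emph{gauge function} is a continuous non-decreasing function $h$ on $[0,1]$ with $h(0)=0$ and $h(t)>0$ for $t>0$. The associated Hausdorff outer measure is $\iH^h$. We write $|I|$ for the length of an interval and $\osc(f,A)$ for the diameter of $f(A)$. If $f$ is continuous then $\Var(f,A)=\Var(f,\overline A)$, so compactness is immaterial in the definition of admissibility.

The function $\Psi(x)=\psi(\exp(-e^x))$ is non-decreasing, and \eqref{e:test} says that $\int_1^\infty\Psi(x)x^{-3/2}\,dx<\infty$. Fix $K>1$ and let
\[E_j=\{t:K^{j-1}\le\log\log(1/t)\le K^j\},\qquad e_j=\max_{t\in E_j}\sqrt t/h(t).\]
Since $e_j\le\Psi(K^j)\le\Psi(1)+e_1+\dots+e_j$, we have
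\begin{equation}\label{e:series}
\eqref{e:test}\iff\sum_{j\ge1}K^{-j/2}\Psi(K^j)<\infty\iff\sum_{j\ge1}K^{-j/2}e_j<\infty.
\end{equation}

\begin{definition}
A set $A$ is \emph{$\eps$-flat} for $f$ if $\Var(f,A\cap[s,t])\le\eps\sqrt{t-s}$ for all $s<t$.
\end{definition}

\begin{lemma}\label{l:flat}
Let $f$ be continuous, $h(t)=o(\sqrt t)$ and $\eps>0$. If $\Var(f,A)<\infty$ and $\iH^h(A)>0$, then $A$ has an $\eps$-flat subset of positive $\iH^h$ measure.
\end{lemma}

\begin{proof}
Extend $f|_{\overline A}$ linearly across the bounded gaps of $\overline A$ and by constants elsewhere. Let $\nu$ be the variation measure of the extension, which is finite. Let $A_l$ consist of those $t\in A$ for which $\nu([t-r,t+r])\le\eps\sqrt r$ for all $r\le1/l$. By the $5r$-covering lemma, $A\setminus\bigcup_lA_l$ has finite $\iH^{1/2}$ measure, so it is $\iH^h$-null. Hence some $A_l$ meets an interval of length $1/l$ in a set of positive measure. This set is $\eps$-flat.
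\end{proof}

\section{Distributions of small cost}\label{s:cost}

Here we develop the induction behind our lower bounds. Fix a continuous function $f$, a gauge $h$ and a depth $D$. Let $\iD_n$ be the family of intervals $[i2^{-n},(i+1)2^{-n})\subset[0,1)$. By a dyadic interval we mean a member of $\iD_n$ with $n\le D$.

\begin{definition}
A \emph{distribution} on a dyadic interval $I$ is a measure $\mu$ on $I\cap2^{-D}\Z$ such that $\mu(J)\le h(|J|)$ for every dyadic $J$. Its total mass is $\|\mu\|$. If $t_1<\dots<t_s$ is its support and $x\in\R$, let $\cost_x(\mu)$ be the variation of the sequence $x,f(t_1),\dots,f(t_s),x$. For $u\ge0$ define
\begin{align*}
M_I(x,u)&=\max\{\|\mu\|:\mu\text{ is a distribution on $I$ and }\cost_x(\mu)\le u\|\mu\|\},\\
F_I(u)&=\int_\R M_I(x,u)\,dx.
\end{align*}
We say that $I$ is \emph{light at $u$} if $M_I(x,u)\le h(|I|)/2$ for all $x$.
\end{definition}

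There are only finitely many possible supports. Hence the maximum is attained, and $M_I(\cdot,u)$ is a step function of bounded support. It is non-decreasing in $u$ and in $I$. Moreover $F_I(0)=0$, and
\begin{equation}\label{e:leaf}
F_I(u)=u\,h(|I|)^2\qquad\text{for }I\in\iD_D.
\end{equation}
We have $\cost_y(\mu)\le\cost_x(\mu)+2|x-y|$, and $\cost_x$ is subadditive on measures carried by disjoint intervals. If $I$ is light at $u$, then optimal distributions on its halves $I',I''$ have total mass at most $h(|I|)$, so their sum is a distribution. Therefore
\begin{equation}\label{e:add}
M_I(x,u)\ge M_{I'}(x,u)+M_{I''}(x,u)\qquad\text{if $I$ is light at $u$.}
\end{equation}

\begin{lemma}\label{l:grow}
For $u,\tau\ge0$ we have $F_I(u+\tau)\ge F_I(u)+\frac\tau2\max_xM_I(x,u)^2$.
\end{lemma}

\begin{proof}
Let $0<s<\max_xM_I(x,u)$. The set $\{M_I(\cdot,u+\tau)>s\}$ contains the $\tau s/2$-neighborhood of the non-empty bounded set $\{M_I(\cdot,u)>s\}$. Its measure is therefore larger by at least $\tau s$. Integrate over $s$.
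\end{proof}

\begin{lemma}\label{l:merge}
Let $I',I''$ be the halves of $I$, and let $\Phi\colon[0,1]\to\R$ be Lipschitz with constant $h(|I|)^2/8$. If $F_{I'}+F_{I''}\ge\Phi$ on $[0,1]$, then $F_I\ge\Phi$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $u^*$ be the supremum of $\{0\}\cup\{u\le1:I\text{ is light at }u\}$. By \eqref{e:add} we have $F_I\ge\Phi$ on $[0,u^*)$. This extends to $u^*$, since $F_I$ is non-decreasing, $\Phi$ is continuous and $\Phi(0)\le0$. If $u^*<u'<u\le1$, then $I$ is not light at $u'$, and Lemma~\ref{l:grow} gives
\[F_I(u)\ge\Phi(u^*)+(u-u')h(|I|)^2/8.\]
Now let $u'\downarrow u^*$.
\end{proof}

\begin{lemma}\label{l:limit}
Suppose that there is $c>0$ such that $F_{[0,1)}(1)\ge c$ for infinitely many depths $D$. Then there is a compact set $A$ with $\Var(f,A)<\infty$ and $\iH^h(A)>0$.
\end{lemma}

\begin{proof}
The function $M_{[0,1)}(\cdot,1)$ vanishes outside the $h(1)$-neighborhood of $f([0,1])$. Hence there are distributions $\mu_D$, with masses bounded away from zero, on whose supports $f$ has variation at most $h(1)$. Pass to a weakly convergent subsequence, and let $A$ be the support of the limit $\mu\ne0$.

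Every point of $A$ is a limit of points from the supports of the $\mu_D$, so $\Var(f,A)\le h(1)$. An open interval $U$ with $|U|\le1$ meets at most three intervals of $\iD_n$ if $|U|/2<2^{-n}\le|U|$. Thus $\mu(U)\le3h(|U|)$, which gives $\iH^h(A)>0$.
\end{proof}

\section{Sufficiency of the integral test}\label{s:suff}

In this section we show that \eqref{e:test} implies admissibility. Throughout, $f\in C_1^{1/2}$ and $h(t)\le\sqrt t$. The integer $m$ exceeds a sufficiently large absolute constant, and
\[\rho=2^{-m},\qquad\eta=\rho^{1/2},\qquad q=\rho^{1/4}.\]

\subsection{Local time along a staircase}

Let $J_1,J_2,\dots$ be the intervals of $\iD_m$ from left to right. Suppose that $v>0$ and that $w_i\ge0$ are step functions on $\R$ such that
\begin{equation}\label{e:w}
\int w_i\ge v\rho,\qquad w_i(x)>0\implies|x-f(t)|\le2\eta\text{ for all }t\in J_i.
\end{equation}
For a set $T$ of consecutive indices put $L_T=\sum_{i\in T}w_i$. A \emph{crossing} of $[a,b]$ is an interval $[s,t]$ with $f([s,t])=[a,b]$ and $\{f(s),f(t)\}=\{a,b\}$. Its \emph{height} is $b-a$.

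\begin{lemma}\label{l:cross}
Consider a crossing of an interval of length $q$. There are a monotone $3\eta$-separated sequence $z_1,\dots,z_l$ in that interval and sets $T_1<\dots<T_l$ of consecutive indices, whose intervals $J_i$ lie in the crossing, such that
\[\sum_{j=1}^lL_{T_j}(z_j)\ge mvq/400.\]
\end{lemma}

\begin{proof}
By symmetry we consider upward crossings. Let $[s,t]$ be an upward crossing of $[a,b]$ with height $H\ge100\eta$. It contains a crossing of the middle fifth of $[a,b]$. The latter has length at least $H^2/25$, so it contains at least $H^2/(50\rho)$ intervals $J_i$. The corresponding $w_i$ vanish outside the middle third of $[a,b]$. Hence there is a point $z$ in the middle third with
\[\sum_{J_i\subset[s,t]}w_i(z)\ge vH/20.\]

Let $t'$ be the first time in $[s,t]$ at which $f=z-3\eta$, and let $s'$ be the last time at which $f=z+3\eta$. By \eqref{e:w}, every $J_i$ that contributes to the sum lies in $(t',s')$. We assign the set $T=\{i:J_i\subset(t',s')\}$ to the level $z$. The intervals $[s,t']$ and $[s',t]$ are upward crossings of $[a,z-3\eta]$ and $[z+3\eta,b]$. Their heights are at least $H/4$ and add up to $H-6\eta$. We repeat the procedure in each of them.

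Start with the given crossing, and recall that $q/\eta=2^{m/4}$. In each generation $d$ with $0\le d\le m/10$, all heights are at least $4^{-d}q\ge100\eta$, and their sum is at least $q-6\eta2^d\ge q/2$. So each of these generations contributes at least $vq/40$. The chosen levels are $3\eta$-separated and have the same order as their index sets.
\end{proof}

\subsection{The gain from changing levels}

Put $c_1=1/20000$.

\begin{lemma}\label{l:gain}
Let $I\in\iD_n$ with $n+m\le D$, and let $0\le u\le1$ and $v>0$. Suppose that all dyadic $J\subset I$ with $|J|\ge\rho|I|$ are light at $u$. Suppose also that $F_J(u)\ge v|J|$ for those with $|J|=\rho|I|$. Then
\[F_I(u+\rho)\ge\sum_{J\subset I,\ |J|=\rho|I|}F_J(u)+c_1\rho mv^2|I|.\]
\end{lemma}

\begin{proof}
Dividing times by $|I|$, and values and masses by $|I|^{1/2}$, preserves the hypotheses and the conclusion. So let $I=[0,1)$. Since $uh(\rho)\le\eta$, the functions $w_i=M_{J_i}(\cdot,u)$ satisfy \eqref{e:w}. By \eqref{e:add},
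\begin{equation}\label{e:half}
\sum_{J_i\subset J}w_i(x)\le M_J(x,u)\le h(|J|)/2\qquad\text{for dyadic $J$ with }|J|\ge\rho.
\end{equation}
Put $L=\sum_iw_i\le1/2$ and $e=M_I(\cdot,u+\rho)-L\ge0$. We have to show that $\int e\ge c_1\rho mv^2$. If $\max L>v\sqrt m$, this follows from Lemma~\ref{l:grow}. Assume therefore that $L\le v\sqrt m$.

Let $y,z\in\R$ and let $T$ be a set of consecutive indices. Add up optimal distributions on the $J_i$, taken at level $z$ if $i\in T$ and at level $y$ otherwise. By \eqref{e:half} the sum is a distribution. Its mass is $W=L(y)+L_T(z)-L_T(y)$, and its cost at $y$ is at most $uW+2|y-z|$. Thus $W\le L(y)+e(y)$ whenever $2|y-z|\le\rho W$. This yields
\begin{align}
L_T(z)&\le L_T(y)+e(y)&&\text{if }2|y-z|\le\rho L(y),\label{e:a}\\
L(z)&\le L(y)+e(y)&&\text{if }2|y-z|\le\rho L(z).\label{e:b}
\end{align}
Indeed, \eqref{e:a} is trivial unless $W\ge L(y)$, and for \eqref{e:b} we let $T$ contain all indices.

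Let $Q\subset f([0,1])$ be a closed interval of length $3q$ with $H_Q:=\max_QL\ge v/4$. Put $\lambda=\rho H_Q/4<\eta$. Let $Y$ be the intersection of $Q$ with a translate of $\lambda\Z$. We claim that
\begin{equation}\label{e:claim}
E:=\sum_{y\in Y}e(y)\ge mvq/800.
\end{equation}
As $mq$ is small, we may assume that $E<H_Q/2$. Choose a point of $Y$ within distance $\lambda$ of a maximum point of $L|_Q$, and move along $Y$ from it in either direction. Repeated use of \eqref{e:b} shows that $L\ge H_Q-E>H_Q/2$ on $Y$. Consequently \eqref{e:a} applies whenever $y\in Y$ and $|y-z|\le\lambda$.

Apply Lemma~\ref{l:cross} to a crossing of the middle third of $Q$. By symmetry assume that the levels $z_j$ increase. Choose $y_j\in Y$ with $|y_j-z_j|\le\lambda$. Then $y_1<\dots<y_l$, and \eqref{e:a} gives
\begin{equation}\label{e:round}
mvq/400\le\sum_jL_{T_j}(y_j)+E.
\end{equation}
Let $U_j=\{\min T_1,\dots,\max T_j\}$ and $y_{l+1}=\max Y$. Applying \eqref{e:a} to consecutive points of $Y$, we obtain
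\[L_{U_j}(y_{j+1})\ge L_{U_j}(y_j)-\sum_{y\in Y\cap(y_j,y_{j+1}]}e(y).\]
Also $L_{U_j}(y_j)\ge L_{U_{j-1}}(y_j)+L_{T_j}(y_j)$, where $U_0=\emptyset$. Summing these inequalities gives
\[L_{U_l}(y_{l+1})\ge\sum_jL_{T_j}(y_j)-E.\]
The left side vanishes by \eqref{e:w}, because $f$ maps each $J_i$ with $i\in U_l$ into the middle third of $Q$. Together with \eqref{e:round}, this proves \eqref{e:claim}. Integrating over the translates of $\lambda\Z$, we get
\begin{equation}\label{e:Q}
\int_Qe\ge\rho H_Q\,mvq/3200.
\end{equation}

Finally, divide $f([0,1])$ into intervals of length $3q$ and a shorter remainder. We have $\int L\ge v$. The integral of $L$ outside the intervals of length $3q$ is at most $(3q+4\eta)v\sqrt m\le v/4$. The intervals with $H_Q<v/4$ contribute at most $v/4$, since their total length is at most $1$. Hence the other intervals satisfy $\sum3qH_Q\ge v/2$. Summing \eqref{e:Q} over them completes the proof.
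\end{proof}

\subsection{Iteration}

The gain in Lemma~\ref{l:gain} is exponentially small in $m$, so we use it exponentially many times.

\begin{lemma}\label{l:iterate}
Let $n+m4^m\le n'\le D$, $0<\gamma'\le\gamma$ and $u_0\ge0$. Suppose that $h(t)^2\ge16\gamma t$ for $t\ge2^{-n'}$, and that
\begin{equation}\label{e:old}
F_J(u)\ge\gamma'(u-u_0)|J|\qquad(0\le u\le1)
\end{equation}
for all $J\in\iD_{n'}$. Then $F_I(u)\ge\gamma(u-u_1)|I|$ for all $I\in\iD_n$ and $0\le u\le1$, where
\[u_1=u_0+\frac1{\gamma'}\sqrt{\frac{2\gamma}{c_1m}}+2^{-m}.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:merge}, inequality \eqref{e:old} holds for all dyadic $J$ with $|J|\ge2^{-n'}$. Put $v=\sqrt{2\gamma/(c_1m)}$ and $G_i(u)=\gamma\min\{u-u_1,i\rho^2\}$. We prove by induction on $i\le4^m$ that $F_I\ge|I|G_i$ on $[0,1]$ for $I\in\iD_{n'-im}$. This is trivial for $i=0$. For $i=4^m$ it implies the lemma, again by Lemma~\ref{l:merge}.

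Assume the claim for $i$, and let $I\in\iD_{n'-(i+1)m}$. By Lemma~\ref{l:merge} we have $F_J\ge|J|G_i$ for all dyadic $J\subset I$ with $|J|\ge\rho|I|$. It suffices to show that
\begin{equation}\label{e:step}
F_I(u)\ge|I|(G_i(u)+\gamma\rho^2)\qquad\text{for }u_1\le u\le1.
\end{equation}

\emph{First case}: all these intervals $J$ are light at $u-\rho$. By \eqref{e:old} we have $F_J(u-\rho)\ge v|J|$. Lemma~\ref{l:gain} gives $F_I(u)\ge|I|(G_i(u-\rho)+2\gamma\rho)$. Since $G_i$ is $\gamma$-Lipschitz, \eqref{e:step} follows.

\emph{Second case}: one of them, say $J$, is not light at $u-\rho$. As $h(|J|)^2/8\ge2\gamma|J|$, Lemma~\ref{l:grow} shows that
\[F_{J'}(s)\ge|J'|G_i(s)+\gamma|J|(s-u+\rho)_+\qquad(0\le s\le1)\]
holds for $J'=J$. If $J'\supset J$, the right side is $2\gamma|J'|$-Lipschitz. Hence Lemma~\ref{l:merge} carries the inequality to each dyadic $J'$ between $J$ and $I$ in turn. Taking $J'=I$ and $s=u$ gives \eqref{e:step}.
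\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}, sufficiency]
Let $h$ be any gauge satisfying \eqref{e:test}. We may assume that $f\in C_1^{1/2}$. Replacing $h$ by $\psi(1)\sqrt t/\psi(t)\le\psi(1)h(t)$, we may also assume that $h(t)=\sqrt t/\psi(t)\le\sqrt t$. Put
\[m_j=4^j,\qquad n_j=2^{m_j},\qquad p_j=\sum_{i\ge0}4^{-i}\Psi(4^{j+i+1}),\qquad\gamma_j=\frac1{16p_j^2}.\]
By \eqref{e:series} with $K=4$ we have $\sum_j2^{-j}p_j<\infty$. Moreover $p_j\le p_{j+1}\le4p_j$. Therefore the numbers
\[\kappa_j=\frac1{\gamma_{j+1}}\sqrt{\frac{2\gamma_j}{c_1m_j}}+2^{-m_j}=O(2^{-j}p_j)\]
are summable. Fix a large $j_0$ with $\sum_{j\ge j_0}\kappa_j\le1/2$.

We have $n_{j+1}=16^{m_j}\ge n_j+m_j4^{m_j}$. If $t\ge2^{-n_{j+1}}$, then $\psi(t)\le\Psi(4^{j+1})\le p_j$, so $h(t)^2\ge16\gamma_jt$.

Take $D=n_l$ with $l>j_0$. By \eqref{e:leaf}, $F_J(u)\ge\gamma_lu|J|$ for $J\in\iD_D$. Apply Lemma~\ref{l:iterate} with $(m,n,n',\gamma,\gamma')=(m_j,n_j,n_{j+1},\gamma_j,\gamma_{j+1})$ for $j=l-1,\dots,j_0$. We obtain $F_I(1)\ge\gamma_{j_0}|I|/2$ for $I\in\iD_{n_{j_0}}$. This bound does not depend on $l$, so Lemma~\ref{l:limit} applies.
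\end{proof}

\section{Walks with regular local times}\label{s:walks}

We now prepare the constructions for the upper bounds. In all upper bounds we discard the point $1$ from the sets $A$.

\subsection{Two elementary operations}

\begin{definition}
A \emph{walk with step $(r,a)$}, where $1/r$ is an integer, is a continuous function $\phi$ on $[0,1]$ that is linear on each \emph{cell} $[ir,(i+1)r)$, with increment $0$ or $\pm a$. The left endpoint of a cell $I$ is $t_I$. The number of cells that meet $A$ is $N(\phi,A)$.

A walk $\phi'$ with step $(r',a')$ \emph{refines} $\phi$ if $r/r'$ is an integer, $\phi'=\phi$ on $r\Z\cap[0,1]$, and $|\phi'(t_J)-\phi(t_I)|\le a-a'$ whenever a cell $J$ of $\phi'$ lies in a cell $I$ of $\phi$.
\end{definition}

Each of our functions $f$ will be the uniform limit of successive refinements of the zero walk with step $(1,1)$, with steps tending to $(0,0)$. Every walk $\phi$ in such a sequence satisfies
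\begin{equation}\label{e:near}
|f-\phi(t_I)|\le a\qquad\text{on the closure of each cell }I.
\end{equation}
Suppose that $(r,a)$ and $(r',a')$ are consecutive steps and $r'\le|s-t|\le r$. Then \eqref{e:near} gives
\[|f(s)-f(t)|\le\min\{4a,\ 5(a'/r')|s-t|\}.\]
In each construction below, every refinement either preserves $a/r$ or divides $a$ by a bounded factor. Therefore
\begin{equation}\label{e:holder}
f\in C^\alpha\quad\text{provided that $a/r^\alpha$ is bounded along the sequence,}
\end{equation}
and the H\"older constant depends only on these bounds.

The following two operations produce refinements.
\begin{itemize}
\item \emph{Pause} $\mathsf P_{p,K}$, for integers $p\ge K\ge1$. Replace each increment $\xi a$ by $p-K$ zero increments followed by $K$ increments $\xi a/K$. The new step is $(r/p,a/K)$.
\item \emph{Interpolation} $\mathsf I_m$, for even $m\ge2$. Add a symmetric tent of height $a/2$ on each cell where the walk is constant. Regard the result as a walk with step $(r/m,a/m)$.
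\end{itemize}
A pause multiplies $N(\phi,A)$ by at most $p$. Next let $\phi'=\mathsf I_m\phi$ and $a'=a/m$. Within a cell $I$ of $\phi$, each value occurs at most twice among the numbers $\phi'(t_J)$. These values are $a'$-separated, so \eqref{e:near} yields
\begin{equation}\label{e:interp}
N(\phi',A)\le6N(\phi,A)+\frac2{a'}\sum_I\osc(f,A\cap I).
\end{equation}

\subsection{A refinement that reduces slopes}

Put $C_0=2^{26}$ and fix an integer $k\ge4C_0$.

\begin{lemma}\label{l:word}
Let $\xi\in\{-1,0,1\}$ and $\sigma_+,\sigma_-\in\{-1,1\}$. There are integers $z_0,\dots,z_{k^2}$ with $z_0=0$, $z_{k^2}=k\xi$ and $|z_{l+1}-z_l|\le1$ such that the following hold.
\begin{enumerate}
\item Each integer $j$ occurs exactly $(k-|j|)_+$ times among $z_0,\dots,z_{k^2-1}$.
\item Put $d_j(l)=\#\{i<l:z_i=j+1\}-\#\{i<l:z_i=j\}$. Let $\sigma=\sigma_+$ if $j\ge0$, and $\sigma=\sigma_-$ if $j<0$. Then
\[\sum_{l<k^2,\ z_l\in\{j,j+1\}}2^{\sigma d_j(l)}\le C_0.\]
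\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=k-7$. Consider the path with increments $\pm1$ that first makes the tour $0\to b\to-b\to0$ twice. If $\xi\ne0$, it then goes to $-\xi(k-1)$ and on to $\xi(k-1)$. If $\xi=0$, it goes to $-(k-1)$, then to $k-1$, and back to $0$. This path visits each $j$ with $|j|<k$ at least once and at most $\min\{7,k-|j|\}$ times. We insert the missing occurrences of $j$ as a single \emph{run} after one of these visits, and we append $k\xi$ at the end. This gives (1).

For $-b\le j<b$ we want the run of $j$ to precede the run of $j+1$ exactly when $\sigma=1$. On each side of $0$, this means that the runs are ordered either towards $0$ or away from $0$. Put the run of $0$ between the two tours. For a side of the first kind, place its runs on the way back to $0$ in the first tour. For a side of the second kind, place them on the way out in the second tour. Place the remaining runs arbitrarily.

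If $\{j,j+1\}\not\subset[-b,b]$, these two values occur at most $13$ times, and (2) is clear. Otherwise they occur at most $14$ times outside their runs, and the lengths of the two runs differ by at most $7$. The quantity $\sigma d_j$ decreases by one at each term of the earlier run and increases by one at each term of the later run. Hence it never exceeds $21$, and its values along either run are distinct. The sum in (2) is thus at most $(14+2+2)2^{21}\le C_0$.
\end{proof}

Let $p\in\{1,2\}$, and let $\phi_0$ be a walk with step $(1,1)$ and $\phi_0(0)=0$. We define walks $\phi_i$ with steps $((pk^2)^{-i},a_i)$, where $a_i=k^{-i}$. Suppose that $\phi_i$ is given. For each of its cells $I$ put
\[x_I=\phi_i(t_I)\in a_i\Z,\qquad\ell_I(x)=p^{-i}(a_i-|x-x_I|)_+,\qquad L_I=\sum_{I'<I}\ell_{I'},\]
where $I'$ runs over the cells of $\phi_i$ to the left of $I$. For $t\in I$, let $S_i(t,x)$ be the right derivative of $L_I$ at $x$. The rectangles
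\[I\times[x_I,x_I+a_i)\qquad\text{and}\qquad I\times[x_I-a_i,x_I)\]
are the \emph{boxes} of generation $i$. On each box $R$ the function $S_i$ has a constant value $S_R$.

Let $\sigma_+$ and $\sigma_-$ be the signs of these values on the upper and lower box over $I$, with $0$ counted as positive. Let $\xi a_i$ be the increment of $\phi_i$ on $I$. Using Lemma~\ref{l:word}, replace $\phi_i$ on $I$ by the walk that takes the values $x_I+a_{i+1}z_l$ at $k^2+1$ equally spaced times. Do this on every cell and then apply $\mathsf P_{p,1}$. Both operations are refinements, and the result is $\phi_{i+1}$.

For an arbitrary walk $\phi$ with step $(r,a)$, let $\mathsf T_{n,p}\phi$ be obtained by performing $n$ such rounds separately in each cell, after the obvious affine change of coordinates. Its step is $(r(pk^2)^{-n},ak^{-n})$.

\begin{proposition}\label{p:T}
Let $n\ge2$. Suppose that a walk $\phi$ with step $(r,a)$ and the walk $\phi'=\mathsf T_{n,p}\phi$ occur in the construction of $f$. For a set $A$ put $N=N(\phi,A)$, $N'=N(\phi',A)$ and $V=\sum_I\Var(f,A\cap I)$, where $I$ runs over the cells of $\phi$. There is a constant $C=C(k)$ such that:
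\begin{enumerate}
\item if $p=2$, then $N'\le C(2k)^n(N+V/a)$;
\item if $p=1$, then $N'\le Ck^n(N+nV/a)$;
\item if $p=1$, $r=a^2$ and $A$ is $\frac1{3k}$-flat, then $N'\le Ck^n(N+(\log n)V/a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $A$ is finite. We treat each cell that meets $A$ separately and rescale it, which preserves flatness when $r=a^2$. Thus we may assume that $\phi=\phi_0$ and $N=1$. Let $g$ be the linear interpolation of $f|_A$, extended by constants. Then $\int|g'|=V$.

Lemma~\ref{l:word}(1) and the identity $\sum_j(k-|j|)_+(1-|x-j|)_+=(k-|x|)_+$ show that $\ell_I$ is the sum of the $\ell_J$ over the cells $J\subset I$ of the next walk. So $L_J-L_I$ is the sum of the $\ell_{J'}$ over those $J'\subset I$ that lie to the left of $J$. It follows that
\begin{equation}\label{e:S}
S_0=0,\qquad|S_{i+1}-S_i|\le kp^{-i},
\end{equation}
and that $S_{i+1}=S_i$ outside the boxes of generation $i$.

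Let $y\in\R$ and $g_y=g+y$. Summation by parts over the cells of $\phi_i$ gives
\[\sum_I\ell_I(g_y(t_I))=\ell_{[0,1)}(g_y(1))-\sum_I\int_I(L_I+\ell_I)'(g_y(t))\,g'(t)\,dt.\]
Define
\[\Lambda_i=p^{-i}a_i\sup_y\#\{I:|g_y(t_I)-x_I|\le2a_i\}.\]
If $|x-x_I|\le2a_i$, then $\sum_{|j|\le2}\ell_I(x+ja_i)=p^{-i}a_i$. Hence
\begin{equation}\label{e:abel}
\Lambda_i\le5+5\sup_y\int_0^1\big(|S_i(t,g_y(t))|+1\big)|g'(t)|\,dt.
\end{equation}
By \eqref{e:near}, a cell $I$ of $\phi_n$ that meets $A$ satisfies $|g(t_I)-x_I|\le2a_n$ or $\Var(g,I)>a_n$. Therefore $N'\le(pk)^n\Lambda_n+k^nV$. By \eqref{e:S} we have $|S_n|\le2k$ if $p=2$, and $|S_n|\le kn$ if $p=1$. This proves (1) and (2).

Assume now the hypotheses of (3). Flatness gives $\Var(g,[s,t])\le\sqrt{t-s}/k$, as one sees by treating the partial gaps of $A$ at the two ends separately. Thus $\Var(g,I)\le a_{i+1}$ for every cell $I$ of $\phi_i$. Let $\Lambda=1+\max_{i\le n}\Lambda_i$. Fix $y$ and put
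\[U_i=a_i\sum_R2^{|S_R|},\]
where $R$ runs over the boxes of generation $i$ that meet the graph of $g_y$. There are at most $2\Lambda_i/a_i$ such boxes.

Every box of generation $i+1$ lies in a box $R$ of generation $i$. Group the boxes inside $R$ into rows according to their value interval $x_I+a_{i+1}[j,j+1)$. The boxes in this row correspond to the indices $l<k^2$ with $z_l\in\{j,j+1\}$, and their slopes are $S_R+d_j(l)$. If $\sigma$ is the sign of $S_R$ and $|d|\le k$, then
\[2^{|S_R+d|}\le2^{|S_R|+\sigma d}+2^k.\]
By Lemma~\ref{l:word}(2), the sum of $2^{|S_{R'}|}$ over the boxes $R'$ of a row is at most $C_02^{|S_R|}+2k2^k$. The graph of $g_y$ meets at most two rows of $R$. Since $k\ge4C_0$, we get
\[U_{i+1}\le U_i/2+C\Lambda_i.\]
As $U_0\le2$, it follows that $U_i\le C\Lambda$ for all $i\le n$.

Let $b>0$ and $i\le n$, and suppose that $|S_i(t,x)|>b+k$. Consider the last change in the sequence $S_0(t,x),\dots,S_i(t,x)$. It shows that $(t,x)$ lies in a box $R$ of generation less than $n$ with $|S_R|>b$. Hence the integral of $|g'|$ over $\{t:|S_i(t,g_y(t))|>b+k\}$ is at most
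\[2^{-b}(U_0+\dots+U_{n-1})\le Cn2^{-b}\Lambda.\]
Using $|S_i|\le kn$ on this set, we deduce from \eqref{e:abel} that
\[\Lambda\le6+5(b+k+1)V+C'n^22^{-b}\Lambda,\]
where $C'\ge1$ depends only on $k$. Choosing $2^b=2C'n^2$ gives $\Lambda\le C(1+V\log n)$, which proves (3).
\end{proof}

\section{Extremal functions and the proofs of Theorems~\ref{t:crit} and \ref{t:noncrit}}\label{s:nec}

\subsection{The critical exponent}

Let $K$ be a large even integer depending only on $k$. Put $m_j=K^{2j}$, and let $n_j$ be any integers with $2\le n_j\le e^{m_j}$. Starting from the zero walk $\phi_0$ with step $(1,1)$, define
\[\phi_j'=\mathsf T_{n_j,1}\phi_{j-1},\qquad\phi_j''=\mathsf I_{m_j}\phi_j',\qquad\phi_j=\mathsf P_{m_jK^2,K}\phi_j''\qquad(j\ge1).\]
The steps of these three walks are $(b_j^2,b_j)$, $(\delta_j,Ka_j)$ and $(a_j^2,a_j)$, where $a_0=1$ and
\[b_j=k^{-n_j}a_{j-1},\qquad\delta_j=b_j^2/m_j,\qquad a_j=b_j/(m_jK).\]
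By \eqref{e:holder} the limit $f$ belongs to $C^{1/2}$. Let $\eps=\min\{1/(3k),K^{-1/2}\}$.

\begin{proposition}\label{p:sum}
If $A$ is $\eps$-flat for $f$, then $\sum_jN(\phi_j'',A)\sqrt{\delta_j/m_j}<\infty$.
\end{proposition}

\begin{proof}
Denote the $j$th term by $X_j=N(\phi''_j,A)Ka_j$, and put $X_0=1$. It suffices to bound the partial sums uniformly over finite $\eps$-flat sets $A$.

Cut each cell of $\phi_j''$ into two intervals, the second of length $Ka_j^2$, and call the resulting partition $\iP_j$. Let $\iP_0=\{[0,1)\}$. On the first of the two intervals $\phi_j$ is constant, so $f$ has oscillation at most $2a_j$ there. By flatness, the oscillation of $f|_A$ on the second is at most $a_j$. Hence
\[\sum_{P\in\iP_j}\osc(f,A\cap P)\le3X_j/K.\]

Let $\Delta_j$ be the sum of $|f(s)-f(t)|$ over the pairs of consecutive points of $A$ that are separated by $\iP_j$ but not by $\iP_{j-1}$. Then $\sum_j\Delta_j\le\Var(f,A)\le1$. Let $A_j$ consist of the first and last points of the sets $A\cap P$ with $P\in\iP_j$. The cells $I$ of $\phi_{j-1}$ refine $\iP_{j-1}$, so
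\[V_j:=\sum_I\Var(f,A_j\cap I)\le\Delta_j+3X_j/K.\]

The sets $A$ and $A_j$ meet the same cells of $\phi''_j$. Applying Proposition~\ref{p:T}(3) and \eqref{e:interp} to $A_j$, we obtain
\[X_j\le\frac{6b_j}{m_j}N(\phi'_j,A_j)+2V_j\le C\Big(\frac{a_{j-1}}{m_j}N(\phi_{j-1},A)+V_j\Big),\]
where $C$ does not depend on $K$. For $j\ge2$ we have $N(\phi_{j-1},A)\le m_jN(\phi''_{j-1},A)$. Thus, for every $j\ge1$,
\[X_j\le C\big(X_{j-1}/K+3X_j/K+\Delta_j\big).\]
Take $K\ge8C$ and sum over $1\le j\le l$. This gives $X_1+\dots+X_l\le2C+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}, necessity]
Suppose that \eqref{e:test} fails. Then the last series in \eqref{e:series} diverges along the even or the odd indices. So there are $\iota\in\{0,1\}$ and points $t_j\in E_{2j-\iota}$ with
\begin{equation}\label{e:div}
\sum_j\frac{\sqrt{t_j/m_j}}{h(t_j)}=\infty.
\end{equation}
In the construction above, choose $n_j\ge2$ minimal with $\delta_j\le t_j$. Since $\log(1/t_j)\le e^{m_j}$ and $\delta_j\le k^{-2n_j}$, we have $n_j\le e^{m_j}$.

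We check that $\delta_j\ge t_j/k^2$ for all large $j$. If $n_j>2$, this follows from minimality. If $n_j=2$ and $j\ge2$, then
\[\frac{\delta_j}{t_j}=\frac{\delta_{j-1}}{t_{j-1}}\cdot\frac{t_{j-1}}{k^4m_j^2t_j}.\]
The last factor tends to infinity, because $\log(1/t_j)\ge(\log(1/t_{j-1}))^K$ and $\log(1/t_j)\ge e^{m_{j-1}}$. Hence $\delta_j/t_j\ge\min\{k^{-2},2\delta_{j-1}/t_{j-1}\}$ for all large $j$, and the assertion follows.

Suppose that $f$ has bounded variation on a set of positive $\iH^h$ measure. By Lemma~\ref{l:flat} there is an $\eps$-flat set $A$ with $\iH^h(A)>0$. For some $c>0$ and all large $j$ we then have
\[c\le N(\phi_j'',A)h(\delta_j)\le N(\phi_j'',A)h(t_j).\]
So for large $j$ the $j$th term of \eqref{e:div} is at most $(k/c)N(\phi''_j,A)\sqrt{\delta_j/m_j}$. This contradicts Proposition~\ref{p:sum}.
\end{proof}

\subsection{The other exponents}

\begin{proof}[Proof of Theorem~\ref{t:noncrit}]
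We begin with sufficiency. For $h(t)=\sqrt t$, formula \eqref{e:leaf} and Lemma~\ref{l:merge} give $F_I(u)\ge u|I|/8$ for all dyadic $I$ and $u\le1$. By Lemma~\ref{l:limit} this gauge is admissible for every $\alpha$.

For $h(t)=t^\alpha$ we use the well-known argument with record times, see \cite{ABMP,B}. Constant functions are trivial, so after a change of sign assume that $f(s)>f(0)$ for some $s$. Then $f$ is monotone on $A=\{t:f(t)=\max_{[0,t]}f\}$ and maps $A$ onto a non-degenerate interval. Hence $\iH^\alpha(A)>0$.

We turn to necessity. In both constructions, $A$ is an arbitrary set with $V=\Var(f,A)<\infty$. The walk after stage $j$ has step $(r_j,a_j)$, and $N_j$ of its cells meet $A$.

Let $\alpha>1/2$. Choose an even $m$ so large that $b=m^{1/\alpha-1}\le m/24$. At stage $j$ apply $\mathsf P_{p_j,1}$ and then $\mathsf I_m$. Here $p_j\in\{\lfloor b\rfloor,\lfloor b\rfloor+1\}$ is chosen to keep $r_j/a_j^{1/\alpha}$ in $[1/2,2]$. Then $f\in C^\alpha$ by \eqref{e:holder}. Inequality \eqref{e:interp} gives $N_ja_j\le N_{j-1}a_{j-1}/2+2V$, so $N_ja_j\le1+4V$. Therefore
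\begin{equation}\label{e:super}
N_\delta(A)\le C\delta^{-\alpha}(1+V)\qquad\text{for all }0<\delta\le1.
\end{equation}
Thus $\iH^h(A)=0$ whenever $\liminf h(t)/t^\alpha=0$.

Let $\alpha<1/2$, and take $k$ so large that $k\ge(2k^2)^\alpha$. At stage $j$ apply $\mathsf T_{n_j,2}$ and then $\mathsf I_{2^{n_j}}$, where $n_j\ge2$. Then $a_j=(2k)^{-n_j}a_{j-1}$ and $r_j=a_j^2$. All intermediate walks satisfy $a\le r^\alpha$, so $f\in C^\alpha$. Proposition~\ref{p:T}(1) and \eqref{e:interp} give $N_ja_j\le C(N_{j-1}a_{j-1}+V)$, with $C\ge1$ independent of the $n_j$. Hence
\begin{equation}\label{e:sub}
N_j\sqrt{r_j}\le(2C)^j(1+V).
\end{equation}
Suppose that $\liminf h(t)/\sqrt t=0$. At stage $j$ pick $t_j\le(2k)^{-4}r_{j-1}$ with $h(t_j)\le(4C)^{-j}\sqrt{t_j}$, and choose $n_j\ge2$ with $r_j\le t_j\le4k^2r_j$. Then $N_jh(r_j)\le2k\,2^{-j}(1+V)\to0$, so $\iH^h(A)=0$.
\end{proof}

\section{Covering numbers}\label{s:cover}

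\begin{proof}[Proof of Theorem~\ref{t:cover}]
We may assume that $\delta$ is small. For the upper bounds it is enough to find functions whose H\"older constants are bounded independently of $\delta$. If $\alpha>1/2$, use \eqref{e:super}. If $\alpha<1/2$, use \eqref{e:sub} with $j=1$ and $r_1\asymp\delta$.

If $\alpha=1/2$, apply $\mathsf T_{n,1}$ and $\mathsf I_{2n}$ to the zero walk, and then repeat $\mathsf I_2$ forever. After the first two operations the cells have length $r=k^{-2n}/(2n)$, and we choose $n$ with $r\asymp\delta$. By Proposition~\ref{p:T}(2) and \eqref{e:interp}, a set $A$ meets at most $Cnk^n(1+\Var(f,A))$ of these cells. Since $nk^n\asymp\sqrt{\delta^{-1}\log(1/\delta)}$, this is the required bound.

For the lower bounds let $f\in C_1^\alpha$. On an arithmetic progression with difference $2\delta$ and $\lfloor(2\delta)^{-\alpha}\rfloor$ terms, $f$ has variation at most $1$. By the Erd\H os--Szekeres theorem \cite{ES}, $f$ is also monotone on at least $(2\delta)^{-1/2}$ points of $2\delta\Z\cap[0,1]$. These two sets settle the case $\alpha\ne1/2$.

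Let $\alpha=1/2$. We use the notation of Section~\ref{s:suff}, with $\delta\le\rho<2\delta$. The left endpoints of the $J_i$ will be called grid points. Put $\zeta=\sqrt{\rho/m}$, and let $w_i$ be the indicator function of the closed $\zeta$-neighborhood of the value of $f$ at the $i$th grid point. Then \eqref{e:w} holds with $v=2\zeta/\rho$.

Let $s_0=0$, and let $s_{i+1}$ be the first time after $s_i$ at which $|f-f(s_i)|=q$, if there is one. Put $l=\lfloor1/q\rfloor$. If $s_l$ exists, apply Lemma~\ref{l:cross} to a crossing of height $q$ in each of $[s_0,s_1],\dots,[s_{l-1},s_l]$. This gives at least $lmvq/400\ge1/(400\zeta)$ grid points at which $f$ is within $\zeta$ of a step function of variation at most $3$.

If $s_l$ does not exist, the times $s_i$ cut $[0,1]$ into at most $l$ intervals, and $|f-f(s_i)|\le q$ on the one starting at $s_i$. On each of them choose a level within $q$ of $f(s_i)$ that is $\zeta$-close to $f$ at a proportion at least $\zeta/(2q)$ of its grid points. Again we obtain a step function of variation at most $3$, now with at least $\zeta/(2q\rho)=1/(2mq\zeta)\ge1/\zeta$ such grid points.

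In either case keep $\lfloor1/(400\zeta)\rfloor$ of the points. The variation of $f$ on them is at most $4$, so they can be split into at most four consecutive groups, each with variation at most $1$. The largest group $A$ satisfies $N_\delta(A)\ge c/\zeta$, and $1/\zeta\asymp\sqrt{\delta^{-1}\log(1/\delta)}$.
\end{proof}

\end{document}
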